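# Bounded geodesics and the ends of Euclidean cone 3-manifolds with cone angles less than 2π

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Porti described the end of a Euclidean cone 3-manifold with soul a point under three hypotheses: the cone angles are bounded away from 2π, there are no singular vertices, and there is a closed singular geodesic. We remove the first hypothesis, allow finitely many vertices, and replace the closed singular geodesic by any bounded geodesic. The resulting description is an equivalence. It fails if infinitely many vertices are allowed.

## 1. Introduction

A *cone manifold* $E$ is a complete length space locally isometric to Euclidean cones over spherical cone 2-spheres, with all cone angles $\alpha<2\pi$. It is an Alexandrov space of nonnegative curvature. Its singular set $\Sigma$ is a locally finite graph. Along an edge the local model is $\mathbb R\times C_\alpha$, where $C_\alpha$ is the plane cone of angle $\alpha$. The *defect* of the edge is $\delta=2\pi-\alpha$. Edges may be circles. An *end of $\Sigma$* is a germ at infinity of a singular half-line.

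Geodesics are locally minimizing, so each is either regular (disjoint from $\Sigma$) or contained in an edge. A *bounded geodesic* is a geodesic $\mathbb R\to E$ with bounded image.

We assume throughout that $E$ is homeomorphic to $\mathbb R^3$, that is, its soul is a point. Souls of positive dimension are handled by the splitting theorem [CP, §3].

### Previous results

For cone angles at most $\pi$ there is a complete classification [BLP, CHK]. For larger angles, the best result I know is the following.

**Theorem (Cooper–Porti [CP, Theorem 1.4]).** *Suppose that the cone angles are at most some $\alpha_0<2\pi$, that $\Sigma$ has no vertices, and that $\Sigma$ contains a circle. Then there is a compact set $K$ bounded by two totally geodesic cone discs $D_1,D_2$, possibly equal, with common geodesic boundary, such that*
$$E\setminus\operatorname{int}K=(D_1\times[0,\infty))\cup(\mathcal E\times S^1)\cup(D_2\times[0,\infty)).\tag{CP}$$
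*Here $\mathcal E$ is a sector with cone points. The dihedral angle of $K$ plus the total defect of $\mathcal E$ is at most $\pi$.*

These hypotheses force $\Sigma$ to have finitely many components, and the proof uses this.

### New results

A *cap* is a compact Euclidean cone disc $D$ bounded by a regular closed geodesic. Its total defect is $2\pi$. If $\varepsilon$ is the distance from $\partial D$ to the nearest cone point, the *core* of $D$ is $P=\{d(\cdot,\partial D)\ge\varepsilon\}$. Thus $D$ is obtained by attaching a flat *collar* $[0,\varepsilon]\times S^1$ to $P$.

We consider three types of end, which are not mutually exclusive.

**Type I.** Outside a compact set, $E$ is isometric to $F\times(0,\infty)$, where $F$ is a Euclidean cone sphere.

**Type II.** Either $E=F\times\mathbb R$, where $F$ is a cap extended by a half-infinite cylinder, or there is a compact set $K$ with the following properties.

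1. $\partial K$ consists of two totally geodesic caps $D_1,D_2$, with cores $P_1,P_2$, meeting along their common boundary at a dihedral angle $\theta$.
2. There is a decomposition into metric products
$$E\setminus\operatorname{int}K=(P_1\times[0,\infty))\cup(B\times S^1)\cup(P_2\times[0,\infty)).$$
Here $B$ is a complete cone surface homeomorphic to a half-plane. Its boundary consists of a half-line $\lambda_1$, segments $\tau_1,\tau_2$ and a half-line $\lambda_2$, meeting at angles $\pi/2,\ 2\pi-\theta,\ \pi/2$. The collar of $D_i$ is $\tau_i\times S^1$, and $\lambda_i\times S^1$ is attached to $P_i\times[0,\infty)$ by the attaching map of that collar at each height.
3. $\theta$ plus the total defect of $B$ is at most $\pi$.

**Type III.** Outside a compact set, $E$ is isometric to
$$\big((r_0,\infty)\times\mathbb R^2,\ dr^2+r^2dx^2+dz^2\big)\big/(\Gamma\rtimes\{\pm1\}),$$
where $\Gamma$ is a lattice in the $(x,z)$-plane.

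**Theorem 1.** *Suppose that $\Sigma$ has finitely many vertices. It may have infinitely many edges, with cone angles tending to $2\pi$.*

*(a) $E$ contains a bounded geodesic if and only if it is of type I, II or III. In that case $\Sigma$ has finitely many ends, and their defects add up to $4\pi$.*

*(b) If $E$ contains a closed geodesic, it is of type I or II.*

*(c) $E$ contains a simple closed geodesic, singular or regular, if and only if it is of type II. If in addition $\Sigma$ has only finitely many circle components, then (CP) holds with a nonsingular sector of angle $\pi-\theta$.*

Part (c) contains the Cooper–Porti theorem. In the product case one takes $K=D_1=D_2$ and $\theta=0$.

When $\Sigma$ is finite, the hypothesis on geodesics can be replaced by one on large-scale geometry.

**Theorem 2.** *Suppose that $\Sigma$ has finitely many edges. If $E$ lies within bounded distance of a ray, it is of type I. If its asymptotic cone is two-dimensional, it is of type II.*

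Section 8 shows that all three types are needed and that finiteness of the vertex set cannot be dropped. It also shows that with infinitely many circles the caps in (CP) must be replaced by their cores. We do not describe the interior of $K$, or the ends of manifolds without bounded geodesics.

### Method and credit

The proof compares two opposite inequalities. Gauss–Bonnet bounds the total defect at infinity above by $4\pi$. A closed geodesic bounds it below by $4\pi$ on a single sphere, through holonomy in $\mathrm{Spin}(3)$. Equality gives both finiteness and rigidity.

Flat strips along a closed geodesic, and the use of a broken geodesic in $\mathrm{Spin}(3)$, come from [CP]. There the endpoint of the broken geodesic is found through iterated rescaled limits. Here it is found topologically.

The upper bound is a singular counterpart of the sharp scalar curvature bound for smooth manifolds [Hu, X]. We prove it by the method used in [Hu], namely smoothing and Gauss–Bonnet on level sets. Section 6 is analogous to the theorem of Protasov and Akopyan–Petrunin on long simple geodesics on convex surfaces [AP]. Type III is an orbifold version of the flat ends studied in [ES].

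Standard Alexandrov geometry [BBI] is used freely. Until Section 8, $\Sigma$ has finitely many vertices.

## 2. Preliminaries

Fix a regular point $o$. Let $f$ be the Cheeger–Gromoll function, the supremum over rays $\rho$ from $o$ of $\lim_{u\to\infty}(u-d(\cdot,\rho(u)))$. Put $S_t=f^{-1}(t)$. We recall its standard properties.

The function $f$ is convex and 1-Lipschitz, $f(o)=0$, and $f/d(o,\cdot)\to1$ at infinity. From each point $x$ starts a *calibrated* ray, meaning one along which $f$ increases at unit speed. Hence $f=T-d(\cdot,\{f\ge T\})$ on $\{f\le T\}$. If $w$ is a calibrated direction at $x$ and $v$ is the direction of a minimizing segment $xy$, hinge comparison gives
$$f(y)\ge f(x)+d(x,y)\cos\angle(v,w).\tag{1}$$

Calibrated segments concatenate to minimizing segments, which do not branch. So distinct calibrated rays starting on one level never meet again. At an interior point of a calibrated ray the calibrated direction is unique, and we call it $\nu$. If that point is regular, $f$ is differentiable there with gradient $\nu$.

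By Perelman's theorem [P], a proper distance function without critical points is a locally trivial fibration. This applies to $f$ above its minimum. Since $E\cong\mathbb R^3$, each $S_t$ with $t>\min f$ is a sphere. Fix $t_0>\min f$ such that all vertices lie in $\{f<t_0\}$.

Call a vector $N$ at a regular point *upward* if $df(-N)<0$. This is an open condition, convex in $N$. Locally, $S_t$ is a Lipschitz graph in any upward direction. In particular, two geodesics of $E$ that lie in $S_t$ and meet at a regular point either coincide or cross there.

A singular point above level $t_0$ is *transverse* if it does not minimize $f$ on its edge. Near it, let $e$ be the parallel unit field tangent to the edge in the direction of increasing $f$. By convexity, $e$ is upward nearby, and the edge continues in direction $e$ as a half-line. All but countably many levels $t>t_0$ are *transverse*, meaning that all their singular points are. The singular points of such a level are finite in number and define distinct ends of $\Sigma$.

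**Lemma 3.** *Let $\gamma$ be a bounded geodesic.*

*(a) It lies in a level $S_a$. The parallel translates along $\gamma$ of a calibrated ray from $\gamma(0)$ are calibrated. Their points at distance $u>0$ form a regular geodesic in $S_{a+u}$, called a push of $\gamma$, along which $\nu$ is parallel and perpendicular.*

*(b) If $\gamma$ is closed, or simple and closed, so are its pushes.*

*(c) If $\gamma$ is simple and closed and $a>\min f$, it has a neighbourhood isometric to (cone disc) $\times\,S^1$, and $f$ is constant on each circle.*

*Proof.* (a) A bounded convex function on $\mathbb R$ is constant. By (1), the ray is perpendicular to $\gamma$, so it is regular after its starting point. For fixed $u_0$ and small $|s|$, its translates to $\gamma(s)$ form a flat rectangle $\phi(s,u)$, $0\le u\le u_0$. The convex function $f(\phi(\cdot,u_0))$ is at most $a+u_0$, with equality at $0$, so it is constant. The translates are therefore calibrated, and they extend to calibrated rays. So the set of $s$ with a calibrated translate is open. It is also closed.

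(b) The holonomy of $\gamma$ rotates its normal circle. If it had infinite order, every normal direction would be calibrated. We would get a locally injective map of a torus into the sphere $S_{a+u}$, which is impossible. So the pushes are closed. They are simple when $\gamma$ is, because calibrated rays do not meet again.

(c) Suppose that the rotation is nontrivial. Then every direction at $\gamma(0)$ is within $\pi/2$ of the orbit of a calibrated direction, and (1) gives $a=\min f$. Hence the rotation is trivial. The circles of the product neighbourhood are closed geodesics, so (a) applies to them. ∎

We also need the Fiala–Hartman estimate for parallel curves [Ha], in its elementary polyhedral form.

**Lemma 4.** *Let $L$ be a possibly incomplete Euclidean cone surface, each of whose components meets $\partial L$. Suppose that $\partial L$ is compact and polygonal, of length $\ell$, with angles at most $\pi$. Suppose that each boundary curve either has exterior angles of sum at least $\delta>0$, or is at distance less than $1$ from a cone point of defect at least $\delta$. Put $L_r=\{d(\cdot,\partial L)\le r\}$ and $R=2+\ell/\delta$. If $L_R$ is compact, then $L=L_R$.*

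*Proof.* The parallel curve at distance $r$ consists of segments and circular arcs. Its length starts at $\ell$ and has no upward jumps. Its derivative is at most its total turning, since corners only shorten it faster. Each component of $L_r$ that meets this curve has Euler characteristic at most $0$. By Gauss–Bonnet, the total turning is nonpositive, and it is at most $-\delta$ when $r\ge1$ and the curve is nonempty. So the curve disappears before $r=R$. ∎

## 3. Two opposite inequalities

**Proposition 5.** *The defects of the ends of $\Sigma$ add up to at most $4\pi$.*

*Proof.* We first show that the slope of $f$ along a singular half-line $\sigma$ tends to $1$. Apply (1) at $x=\sigma(s)$ with $y=o$. It gives $\angle(v,w)\to\pi$ as $s\to\infty$. In the space of directions of $\mathbb R\times C_\alpha$, this forces $w$ to approach $\pm\sigma'$. Since $f\circ\sigma$ is eventually increasing, (1) shows that the sign is $+$ and that the slope tends to $1$.

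Fix half-lines $\sigma_1,\dots,\sigma_m$ representing distinct ends, with defects $\delta_j$, and fix $0<\varepsilon<1/2$. Choose $t>t_0+5$ so large that they start below level $t-5$, and that above this level their slopes are at least $1-\varepsilon$ and $f\ge d(o,\cdot)/2$.

*Smoothing.* For large $k$, smooth the metric on $\{t-5\le f\le k+1\}$ as follows. In a thin tube around each edge, replace the tip of $C_\alpha$ by a smooth rotationally symmetric disc with curvature $\omega\ge0$ of total integral $2\pi-\alpha$. The new metric $g_k$ has nonnegative sectional curvature on this region. Take the tubes so thin that distances change by less than $1/k$ and their total volume is less than $1$.

On $\Omega=\{|f-t|<4\}$, the function $k-d_{g_k}(\cdot,\{f\ge k\})$ is within $1/k$ of $f$. The shortest paths defining it stay in the smoothed region. By Hessian comparison, its second derivative along unit geodesics is at least $-2/k$. Greene–Wu smoothing [GW] preserves Lipschitz bounds and lower Hessian bounds up to an arbitrarily small error. We obtain smooth functions $f_k\to f$ on $\Omega$ with
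$$|\nabla f_k|\le1+\eta_k,\qquad \nabla^2f_k\ge-\eta_kg_k,\qquad \eta_k\to0.$$

Every $x$ with $|f(x)-t|\le2$ is at distance $1$ from a point where $f\le f(x)-1/2$. The Hessian bound then gives $|\nabla f_k(x)|\ge1/3$ for large $k$. Hence the slab $\{t-\frac12\le f_k\le t+\frac32\}$ is a product. It contains the connected set $\{t-\frac14\le f\le t+\frac54\}$, which contains a whole level of $f_k$. So the levels are connected.

*Integration.* Let $M_k=\{t\le f_k\le t+1\}$ and $\Pi=(\nabla f_k)^\perp$. Gauss–Bonnet, the Gauss equation and the coarea formula give
$$4\pi\ge\int_{M_k}|\nabla f_k|\sec(\Pi)+\int_{M_k}\frac{\det(\nabla^2f_k|_\Pi)}{|\nabla f_k|}.\tag{2}$$

The second integrand is at least $-3\eta_k(\Delta f_k+3\eta_k)$, and $\Delta f_k+3\eta_k\ge0$. Let $\chi\ge0$ be a fixed cutoff equal to $1$ on $[t,t+1]$ and supported in $(t-\frac12,t+\frac32)$. Then
$$\int\chi(f_k)\Delta f_k=-\int\chi'(f_k)|\nabla f_k|^2=O(1).$$
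So the second integral in (2) is at least $-o(1)$.

In the tube around $\sigma_j$, with axial coordinate $z$, the first integrand is $\omega\,(\partial_zf_k)^2/|\nabla f_k|$. The axial lines are geodesics. Uniform convergence and the Hessian bound therefore give $\partial_zf_k\ge1-\varepsilon-o(1)$. The integral of $\partial_zf_k$ along each axial line in $M_k$ is $1$. So this tube contributes at least $(1-\varepsilon-o(1))\delta_j$. The first integrand is nonnegative elsewhere. Let $k\to\infty$ and then $\varepsilon\to0$. ∎

**Lemma 6.** *Let $t>t_0$. Let $G\subset S_t\setminus\Sigma$ be a finite connected graph of geodesic segments, carrying a parallel upward unit field $N$ perpendicular to it. Let $\Delta$ be a face of $G$ whose singular points $p_1,\dots,p_n$ are all transverse. Suppose that the exterior angles of $\Delta$ have sum $\kappa\ge0$. Then*
$$\sum_j\delta(p_j)\ge2\pi-\kappa.$$
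*If equality holds, there is a parallel unit field near $\Delta$ that equals $e$ near every $p_j$. If also $\kappa>0$, this field extends $N$.*

*Proof.* We may assume $\kappa\le2\pi$. Extend $N$ to a smooth upward unit field near $\overline\Delta$ that is parallel near $G$ and equals $e$ near each $p_j$. Its local flow lines identify $\Delta$ with a smooth disc whose tangent bundle is $N^\perp$. Push the boundary slightly inwards and round its corners. A nowhere zero vector field $X$ on this disc gives an orthonormal frame $(X,Y,N)$ of $TE$ over the complement of the $p_j$.

In this frame, parallel transport along a loop is a path in $SO(3)$ starting at the identity. Lift it to the unit quaternions $S^3$. By flatness, the endpoint defines a representation of the fundamental group of the punctured disc.

Along the boundary, and along a small circle around $p_j$, the field $N$ is parallel. The path therefore consists of rotations about the third axis. By the theorem of turning tangents, the tangent of each of these loops turns by $2\pi$ relative to $X$. Relative to a parallel field it turns by $\kappa$ and by $2\pi-\delta_j$ respectively, where $\delta_j=\delta(p_j)$. So a parallel field turns relative to $X$ by $2\pi-\kappa$ and by $\delta_j$. These are equalities of real numbers, not only modulo $2\pi$.

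The boundary loop is a product of conjugates of the small circles. Identifying vectors with imaginary quaternions, we obtain
$$\prod_{j=1}^n\exp\Big(\frac{\delta_j}{2}e_j\Big)=\exp\Big(\frac{2\pi-\kappa}{2}N\Big),$$
where $e_j$ is the transport of $e$ from $p_j$ to a base point on the boundary.

The partial products are the vertices of a broken geodesic in $S^3$ of length $\frac12\sum\delta_j$. Its endpoints are at distance $\pi-\kappa/2$. This proves the inequality.

In the case of equality the path is unbroken, so all the $e_j$ coincide and the holonomy fixes them. If $0<\kappa<2\pi$, the minimizing geodesic is unique, so $e_j=N$. If $\kappa=2\pi$, then $n=0$ and the holonomy is trivial. The resulting parallel field extends to a neighbourhood along the flow lines of $N$. ∎

## 4. Simple closed geodesics

We prove Theorem 1(c). A manifold of type II clearly contains a simple closed geodesic. Conversely, given one, push it to simple closed geodesics $\gamma_s\subset S_s$ for all $s\ge t$, where $t$ is a transverse level. Let $\ell$ be their common length. If there are only finitely many singular circles, take $t$ above all of them.

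Apply Lemma 6, with $\kappa=0$, to the two sides of $\gamma_t$. By Proposition 5, each side has total defect exactly $2\pi$, and every end of $\Sigma$ is represented by a half-line starting on $S_t$.

Above level $t$, an edge that is not a circle can be followed to infinity in a direction in which $f$ does not decrease. So $\Sigma\cap\{f>t\}$ consists of these **finitely many** half-lines, whose union we call $\Sigma^\infty$, and a locally finite family of circles.

The annulus $Z=\bigcup_{s>t}\gamma_s$ divides $\{f>t\}$ into two open sets $X_1,X_2$. Each disc $X_i\cap S_s$ meets $\Sigma^\infty$ in points of total defect $2\pi$.

Let $\mathcal G$ consist of the $\gamma_s$, $s>t$, and all simple closed geodesics in $X_1\cup X_2$. It contains every singular circle above level $t$. By Lemma 3(c), each member has a product neighbourhood made of members. So the union $U$ of all members is open.

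### Step 1. The circles

*For every $s>t$, the members of $\mathcal G$ in $S_s$ are disjoint and foliate an open annulus $A_s$. Its closure meets $\Sigma^\infty$ in both $X_1$ and $X_2$.*

Let $c\subset X_i\cap S_s$ be a member. Among $c$ and the singular circles it encloses in this disc, take an innermost one, and then a regular parallel curve just inside it. Lemma 6 applies to that curve. Hence $c$ encloses all of $\Sigma^\infty\cap X_i\cap S_s$.

Now slide $\gamma_s$ into $X_i\cap S_s$ through parallel members, as far as possible. This sweeps out a half-open annulus with nested leaves. Any member $c$ meeting this annulus is a leaf. Indeed, the first leaf that meets $c$ cannot cross it, so it equals $c$.

Let $c_\infty$ be a limit of leaves at the open end, and suppose that it misses $\Sigma^\infty$. If it meets a singular circle, the approximating leaves are fibres of the product neighbourhood of that circle, so $c_\infty$ is that circle. Otherwise $c_\infty$ is a regular closed geodesic without self-crossings. In both cases its image is a member, and the sliding can be continued. This contradicts maximality.

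Thus $c_\infty$ meets $\Sigma^\infty$. Every member in $X_i\cap S_s$ separates $\gamma_s$ from this meeting point, so it meets the annulus and is a leaf. This proves the claim.

The leaf space $B_0$ of $U$ is a cone surface, and $U\to B_0$ is locally a metric product. The function $f$ induces a topological submersion $B_0\to(t,\infty)$ whose fibres are open intervals. Hence $B_0$ is simply connected and
$$U=B_0\times S^1.$$
The set $Y_i=X_i\setminus U$ is closed in $\{f>t\}$. Each $Y_i\cap S_s$ is connected, being a nested intersection of closed discs.

### Step 2. An affine function

Fix $i$. For each singular circle in $X_i$, delete from $X_i$ the closed annulus in its level between that circle and $Z$. The remaining set $W$ is open, contains $Y_i$, and contains no singular circle. Its frontier in $\{f>t\}$ lies in $U$. A member of $\mathcal G$ that meets $W$ is contained in $W$.

Each open disc $W\cap S_s$ is exhausted by discs for which equality holds in Lemma 6. So it carries a unique parallel unit field $V$ equal to $e$ on $\Sigma^\infty$. Near any compact subdisc this field extends to a parallel field on nearby levels. By uniqueness, the fields on the different levels form one parallel field $V$ on $W$.

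In the same way $V=\nabla h$ for a function $h$ on $W$, normalized to be arclength on one half-line of $\Sigma^\infty$. The levels of $h$ are totally geodesic cone surfaces. Since $h$ is affine on geodesics, it is constant on every member of $\mathcal G$ in $W$.

### Step 3. A totally geodesic cap

Let $\delta$ be the least defect in $\Sigma^\infty$. Put $R=2+\ell/\delta$, and take $s>t+2R+\ell+2$.

By Step 1 there is a member $c\subset A_s\cap W$ passing as close as we like to $\Sigma^\infty$. In its level of $h$ there is therefore a segment $\tau$ of length less than $1$ from $c$ to a cone point. We take $\tau$ perpendicular to $c$ and meeting $c$ only once.

Remove $c$ from this level of $h$. Let $L$ be the component containing the rest of $\tau$, with $c$ attached as boundary on the side of $\tau$. We use the following observation.

(∗) *Suppose that $L_r$ is compact and that $c'\subset L\setminus c$ is a regular closed geodesic with $d(c,c')<r$. Then $c'$ meets $\tau$, and $c'$ is closer to $c$ than every cone point is.*

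Indeed, a shortest path from $c$ to $c'$ is regular and perpendicular to both curves. Its nearby parallel translates are again shortest paths, and so are limits of shortest paths. Hence every normal geodesic from $c$ reaches $c'$ at distance $d(c,c')$ without meeting a cone point. This proves (∗).

Suppose that $L_R$ is not compact. Let $r^*\le R$ be the supremum of the $r$ for which $L_r$ is compact. There are points $x_k$, with $d(x_k,c)<r^*$, that leave every compact subset of $L$. They stay in a compact subset of $\{f>t\}$. So a subsequence converges either to the frontier of $W$, or to $c$ from the side opposite to $\tau$. In both cases the limit is in $U$. For large $k$, the member through $x_k$ lies in $L$ and misses $\tau$. This contradicts (∗).

By Lemma 4, $L$ is compact, of diameter at most $2R+\ell$. It has geodesic boundary and a cone point, so it is a cap by Gauss–Bonnet. By (∗), its core $P_i$ contains no closed geodesic.

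### Step 4. Flowing the core

Let $\phi_a$ be the flow of $V$ in $W$. As long as it is defined on $P_i$, it is defined on a thin collar around $P_i$ in $L$. It takes the circles of this collar to members of $\mathcal G$.

A member meeting $\phi_a(P_i)$ would lie in the same level of $h$. It could not cross these circles, so it would be contained in $\phi_a(P_i)$. This is impossible by Step 3. Hence $\phi_a(P_i)\subset Y_i$.

For $a\ge0$, the set $\phi_a(P_i)$ has diameter at most $2R+\ell$ and contains a point of $\Sigma^\infty$ with $f\ge s-1$. So for bounded $a$ it stays in a compact subset of $Y_i\cap\{f\ge t+1\}\subset W$. The flow is therefore defined on $P_i$ for all $a\ge0$.

Since $h$ increases along the flow at unit speed, we obtain a proper embedding of the metric product $P_i\times[0,\infty)$ in $Y_i$. The collars lie in $U$. So for $s'>\max_{P_i}f$, the image meets the connected set $Y_i\cap S_{s'}$ in a nonempty open and closed subset, and hence contains it. Consequently the open set
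$$E'=(P_1\times(0,\infty))\cup(B_0\times S^1)\cup(P_2\times(0,\infty))$$
has compact complement in $E$.

### Step 5. The set K

If $E$ contains a line, then $E=F\times\mathbb R$ with $F$ a plane. A regular simple closed geodesic lies in a copy of $F$ and bounds a cap. By the Cohn-Vossen inequality the total defect of $F$ is at most $2\pi$, so the rest of $F$ is a flat cylinder. This is the product case of type II. From now on assume that $E$ contains no line.

Collapse the circles and the slices $P_i\times\{a\}$ of $E'$ to points. This gives a map $q:E'\to B'$ that does not increase lengths. Here $B'$ is $B_0$ together with two geodesic boundary curves.

Choose half-lines $\sigma_i\subset\Sigma^\infty\cap X_i$. The slope of $f$ on them tends to $1$. So along a sequence of scales they converge to rays from the apex of the asymptotic cone of $E$. Since $E$ has no line, these rays make an angle $\Theta<\pi$. A point on a bisector at distance $1$ from the apex is within $\sin(\Theta/2)<1$ of both rays.

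Hence there are points $z\in E$ for which $d(o,z)-\max_i d(z,\sigma_i)$ is arbitrarily large. Moving $z$ by a bounded amount, we may assume $z\in U\setminus\Sigma$. Paths in $B_0$ lift to $U$ with the same length. So for such a $z$ there are shortest paths $\tau_1,\tau_2$ in $B'$ from $q(z)$ to the two boundary curves. Their preimages avoid a large ball about $o$ containing $E\setminus E'$.

These paths avoid the cone points and meet each other only at $q(z)$. They meet the boundary only at their endpoints, perpendicularly. The sets $D_i=q^{-1}(\tau_i)$ are totally geodesic caps with cores $P_i$, and together they form a sphere.

The half-line $\sigma_1$ crosses this sphere exactly once, so the compact region $K$ that it bounds contains $E\setminus E'$. The surface $B=q(E\setminus\operatorname{int}K)$ is complete and simply connected, and has the boundary required in type II.

Let $\delta_B$ be the total defect of $B$. The Cohn-Vossen inequality for the double of $B$ reads
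$$2\delta_B+\pi+\pi+(2\theta-2\pi)\le2\pi,$$
that is, $\theta+\delta_B\le\pi$.

If there are finitely many singular circles, then $B$ has no cone points, by the choice of $t$. The perpendiculars to $\tau_1$ and $\tau_2$ at $q(z)$ then cut $B$ into two half-strips and a sector of angle $\pi-\theta$. This is (CP). ∎

## 5. Geodesic graphs with convex faces

**Proposition 7.** *Let $t$ be a transverse level with no singular circle above it. Let $G\subset S_t\setminus\Sigma$ be a finite connected graph of geodesic segments. Suppose that its points are interior to calibrated rays and that $\nu$ is parallel along it. Suppose that every face has all angles at most $\pi$ and at least one angle less than $\pi$. Then $E$ is of type I.*

*Proof.* At each vertex of $G$ the edges lie in $\nu^\perp$, so the angles add up to $2\pi$. Euler's formula gives $\sum_\Delta(2\pi-\kappa_\Delta)=4\pi$. By Proposition 5, equality holds in Lemma 6 for every face, and every end of $\Sigma$ starts on $S_t$. Since every $\kappa_\Delta$ is positive, $\nu$ extends to a parallel field $V$ near $S_t$ that equals $e$ on $\Sigma$.

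All singular points of $\{f\ge t\}$ are now transverse. The flow of an upward field shows that $\{f\ge t\}\setminus\Sigma$ deformation retracts to $S_t\setminus\Sigma$. So $V$ extends to a parallel field $\nabla h$ on $\{f\ge t\}$.

Push $G$ a distance $u$ along the calibrated rays. The resulting copy $G_u$ lies in a component $F$ of a level of $h$. Closed neighbourhoods of $G_u$ in $F$ of radius less than $u$ are compact. Cut $F$ along $G_u$. The boundary curves have the same lengths and angles as the faces of $G$. By Lemma 4, for large $u$ the surface $F$ is compact, with diameter bounded independently of $u$.

The flow of $V$ moves $G_u$ along calibrated rays. So for large $u$ it keeps $F$ inside $\{f>t+1\}$ for all positive time, and it embeds $F\times[0,\infty)$ properly. Since $E\cong\mathbb R^3$, this product is a neighbourhood of the unique end, and $F$ is a sphere. ∎

## 6. Simple geodesics that do not close

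**Proposition 8.** *Suppose that $E$ has no closed geodesic. Let $\gamma$ be a push of a bounded geodesic to a transverse level $S_t$, and suppose that $\gamma$ is injective on $[0,\infty)$. Then $E$ is of type I or III.*

*Proof.* A *leaf* is a locally uniform limit of curves $\gamma(s_k+\cdot)$ with $s_k\to\infty$, or the reverse of such a limit. Let $\Lambda\subset S_t$ be the union of the leaves. It is compact, its points are interior to calibrated rays, and $\nu$ is continuous on it. Below, arcs of $\gamma$ are arcs of $\gamma|_{[0,\infty)}$. Crossings are stable under perturbation, so at a regular point no leaf crosses a leaf or such an arc.

*Charts.* Near a regular point $p\in\Lambda$, project $S_t$ along $\nu(p)$ to a plane disc. In this disc $\Lambda$ is a closed union of disjoint chords.

At a singular point $p\in\Lambda$ we have $\nu=e$, and we project to a disc in $C_\alpha$. Arcs of $\gamma$ pass arbitrarily close to the apex without self-intersection, so $\alpha\ge\pi$. A subsequence of them converges to the two radii bounding a sector $H$ of angle $\pi$.

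This sector is unique. Since $\alpha<2\pi$, a different one would have a boundary radius in the interior of $H$, and the arcs would cross that radius. Arcs passing close to $p$ therefore approximate $\partial H$, and they lie in $H$ because they cannot cross $\partial H$. Thus $\Lambda\subset H$ near $p$.

We use a small half-disc in $H$ as the chart at $p$. In it $\Lambda$ is again a closed union of disjoint chords, one of which is $\partial H$. If $\alpha=\pi$, that chord is folded in two in $S_t$.

Leaves run along chords. So a leaf is determined by its velocity at a regular point, and depends continuously on it.

*No leaf is periodic.* A regular periodic leaf would be a closed geodesic. Suppose that a periodic leaf $\lambda$ meets $\Sigma$. Long arcs of $\gamma$ follow $\lambda$ without meeting it, and so stay on one side of it, say the left. Then $H$ is on the left at every singular point of $\lambda$.

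A left half-neighbourhood of $\lambda$ in $E$ therefore develops along a straight line in $\mathbb R^3$. The holonomy of one period preserves this directed line and the vector $\nu$, so it is a translation. Nearby parallel lines on the left give closed geodesics, a contradiction.

It follows that a leaf passes through each singular point at most twice. Hence every leaf is eventually regular.

*We have $\Lambda=S_t$.* Otherwise $\Lambda$ has a regular frontier point. A chart there gives a leaf $\lambda$ that is isolated in $\Lambda$ on one side, say the left. It is then isolated on the left at all its regular points. Indeed, leaves approaching it from the left at one point would, by continuity and disjointness of chords, do so at every regular point.

For large $s$, follow to the left the section of $S_t$ by the plane perpendicular to $\lambda$ at $\lambda(s)$. Let $w(s)>0$ be the length of this transversal up to the first point $\mu(s)$ of $\Lambda$. Put $w(s)=\infty$ if there is no such point.

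We claim that $w(s)\to0$. Given $s_k\to\infty$, pass to a subsequence such that $\lambda(s_k+\cdot)$ converges. In a chart at the limit point, the corresponding chords converge and are similarly directed. They are distinct because $\lambda$ is not periodic. Of any two of them, one lies to the left of the other. So $\liminf w(s_k)=0$, which proves the claim.

For large $s$, the points $\lambda(s)$ and $\mu(s)$ thus lie on adjacent, nearly parallel chords. Hence $\mu(s)$ moves along a single leaf with speed tending to $1$, and it too is eventually regular. From then on, the transversals sweep out a closed half-strip containing no singular point.

Develop this half-strip in $\mathbb R^3$. Its sides become straight half-lines whose distance tends to $0$, so they lie on one line. But the developed $\mu(s)-\lambda(s)$ is nonzero and perpendicular to that line. This contradiction proves $\Lambda=S_t$.

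*The metric.* Since $\Lambda\subset H$ near each singular point, all cone angles on $S_t$ equal $\pi$. The leaves foliate the sphere with one-pronged singularities, so there are four singular points.

Take the double cover of a neighbourhood of $S_t$, branched along $\Sigma$. It is a flat manifold, in which $S_t$ lifts to a locally convex $C^1$ torus. Convex surfaces have nonnegative curvature, so this torus is flat by Gauss–Bonnet. Thus $S_t=\mathbb R^2/(\Gamma\rtimes\{\pm1\})$ for a lattice $\Gamma$.

The leaves lift to disjoint complete geodesics of $\mathbb R^2$, say the lines $x=\text{const}$. The developing map $\mathbb R^2\to\mathbb R^3$ preserves lengths and takes these lines to straight lines. Being 1-Lipschitz, it has the form $(x,z)\mapsto(\beta(x),z)$, where $\beta$ is a locally convex $C^1$ plane curve of unit speed.

Let $\vartheta(x)$ be the angle of the normal of $\beta$. For $(a,b)\in\Gamma$, the difference $\vartheta(x+a)-\vartheta(x)$ is independent of $x$. No leaf is periodic, so these numbers $a$ are dense in $\mathbb R$. By continuity $\vartheta$ is affine, and $\beta$ has constant curvature $k\ge0$.

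The calibrated rays give continuous injections $S_t\to S_{t+u}$. These are onto because both levels are spheres. So the rays parametrize $\{f\ge t\}$, and the metric there is
$$du^2+(1+ku)^2dx^2+dz^2.$$
This is type I if $k=0$ and type III if $k>0$. ∎

**Proof of Theorem 1.** Part (c) was proved in Section 4. So suppose that $E$ has a bounded geodesic but no simple closed geodesic. In particular it has no singular circle. Choose the bounded geodesic to be closed if possible, and push it to a geodesic $\gamma$ in a transverse level.

Suppose that every forward half of $\gamma$ crosses itself, as happens when $\gamma$ is closed. Choose $s_1<s_2<s_3<s_4$ with crossings $\gamma(s_1)=\gamma(s_2)$ and $\gamma(s_3)=\gamma(s_4)$. Every point of $G=\gamma([s_1,s_4])$ is interior to a straight segment in $G$, so all face angles are at most $\pi$. A face with no smaller angle would be bounded by a simple closed geodesic. Hence Proposition 7 gives type I. This also proves (b).

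Otherwise $E$ has no closed geodesic and some forward half of $\gamma$ is injective, so Proposition 8 applies.

Conversely, each type contains a bounded geodesic. In type I, almost every geodesic of $F$ avoids the cone points. In type II there are closed geodesics. In type III, take a generic line in the $z$-direction. In each type $\Sigma$ visibly has finitely many ends, of total defect $4\pi$. ∎

## 7. Proof of Theorem 2

In $\mathbb R\times C_\alpha$, nearly opposite directions at an axis point are nearly axial. There are now only finitely many cone angles. So there is $\eta>0$ such that no edge point is $(2,\eta)$-strained in the sense of [BBI]. Being strained is stable under Gromov–Hausdorff approximation.

**Suppose that $E$ is within bounded distance of a ray.** Then the levels $S_s$ have bounded diameter. Parametrize calibrated rays by $f$. By (1) and the first variation inequality, $d(\rho(s),\rho'(s))$ is nondecreasing in $s$. Its limit is a pseudometric on the set of calibrated rays. Let $F$ be the completion of the associated metric space. It is compact by Bishop–Gromov.

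By monotonicity, a finite $\varepsilon$-net of rays in $F$ gives an $\varepsilon$-net in every high level. So $S_s\to F$, with each calibrated ray converging to its own class. By the splitting theorem, $E$ seen from level $s$ converges to $F\times\mathbb R$.

A level maps into $F$ without decreasing distances, so $\dim F=2$. The convergence is thus noncollapsed, and $F$ is a closed Alexandrov surface. Outside a finite set $Q\subset F$, its total angles are as close to $2\pi$ as we wish. By the strainer observation, $\Sigma$ accumulates only on $Q\times\mathbb R$. Hence $F\setminus Q$ is flat, and $F$ is a Euclidean cone surface.

A calibrated ray representing a point of $F\setminus Q$ has, at high levels, a Euclidean tube around it whose radius is locally uniform on $F\setminus Q$. Rays close to it in $F$ remain in this tube, so they are parallel to it. On the prism spanned by three such rays, convexity and (1) show that $f$ is the axial coordinate. These prisms cover $F\setminus Q$. So for compact $G\subset F\setminus Q$ and large $s$, the product $G\times[s,\infty)$ embeds in $E$ with $f$ as last coordinate.

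Take for $G$ the Voronoi graph of a fine net containing $Q$. Proposition 7 applies and gives type I.

**Suppose that the asymptotic cone is two-dimensional.** It is then a plane sector or a cone over a circle. Choose a ray $\rho$ converging to an interior ray of it. For some small $\varepsilon>0$, the balls of radius $4\varepsilon s$ about $\rho(s)$, rescaled by $1/s$, converge to a Euclidean 2-disc. By the strainer observation, the balls of radius $3\varepsilon s$ are flat for large $s$.

We use Fukaya's fibration theorem in its local form [CFG, §2]. A manifold of bounded curvature that is sufficiently close to a fixed smooth manifold fibres over it, away from the boundary. The fibration is a Gromov–Hausdorff approximation and has fibres of small intrinsic diameter. Here it gives, after rescaling, a solid torus around $\rho(s)$ fibred over the disc of radius $2\varepsilon$. In the original metric the fibres have length $o(s)$.

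Develop along $\rho$. The exponential maps at the points $\rho(s)$ combine to a local isometry $\Phi$ from a truncated solid cone in $\mathbb R^3$ to $E$. Let $g_s\in\operatorname{Isom}(\mathbb R^3)$ be the holonomy of the fibre at scale $s$. It is nontrivial, since otherwise $\Phi$ would embed a ball of radius $\varepsilon s$, contradicting the collapse.

For nearby values of $s$, each solid torus contains a smaller fibred solid torus of the other. Their fibres are therefore homotopic up to sign. So $g_s=g^{\pm1}$ for one fixed isometry $g$.

If $x$ is within $\varepsilon s$ of the developed point $\rho(s)$, the fibre through $\Phi(x)$ lifts to a path from $x$ to $gx$. Hence $\Phi(gx)=\Phi(x)$ and $|gx-x|=o(|x|)$ on a truncated open cone. It follows that $g$ is a nontrivial translation. The segment from $x$ to $gx$ projects to a closed geodesic. By Theorem 1(b), $E$ is of type I or II. Type I has a one-dimensional asymptotic cone, so $E$ is of type II. ∎

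## 8. Sharpness

**Infinitely many circles occur, and (CP) can then fail.** In the upper half-plane, remove disjoint thin wedges with apex $(n,1/n)$ around the half-lines of slope $1/n$ going to the right. Glue the two sides of each wedge. If the wedges are thin enough, the result $B$ is bi-Lipschitz to the half-plane, hence complete.

Attach $P\times\mathbb R$ to $B\times S^1$, where $P$ is the core of a cap. This cone manifold has no vertices, and its singular circles come arbitrarily close to its singular lines. That is impossible in (CP). So the cores in type II cannot be replaced by caps.

**Type I is needed.** Let $Q\subset\mathbb R^3$ be a convex polytope no set of whose vertices has total defect $2\pi$. The boundary of $Q\times[0,\infty)\subset\mathbb R^4$ is of type I. It is of neither other type, because in those the ends of $\Sigma$ split into two groups of defect $2\pi$.

**Type III is needed.** Divide $\mathbb R^3$ by the group generated by the half-turns about two skew lines whose angle is an irrational multiple of $\pi$. This is the irrational version of [CP, Example 1.3], and it is of type III. It has quadratic volume growth and a one-dimensional asymptotic cone, so it is not of type I or II.

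**Total defect $4\pi$ is not sufficient.** In the last example, modify a thin tube around one singular line. Replace the tip of $C_\pi$ by a disc with two cone points of defect $\pi/2$. This is a bi-Lipschitz change, so the result is still not of type I or II. Its singular set has six ends, so it is not of type III. Their total defect is still $4\pi$, but by Theorem 1 there is no bounded geodesic.

**Finiteness of the vertex set cannot be dropped**, even if both other hypotheses of Cooper and Porti are kept. Let $a(z)$ and $b(z)$ be the piecewise linear interpolations of $5^{-z}$ at the even and the odd integers respectively. Consider the convex, locally finite polyhedron
$$x\ge0,\qquad 0\le y\le3,\qquad z\ge0,\qquad x+2y\ge a(z),\qquad 2x+y\ge b(z).$$

At even integers $b>2a$, and at odd integers $a>2b$. So each of the last two inequalities is strictly redundant at its own break points, and each contributes infinitely many pairwise disjoint compact faces. The polyhedron therefore has infinitely many vertices, and its dihedral angles are bounded away from $\pi$.

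Its double is homeomorphic to $\mathbb R^3$ and contains $\{x>2,\ z>0\}\times S^1$. Removing a wedge from this quadrant and regluing creates a singular circle. The resulting cone manifold has a closed singular geodesic and cone angles bounded away from $2\pi$. It has vertices outside every compact set, so it is of none of the three types.

## References

[AP] A. Akopyan, A. Petrunin, *Long geodesics on convex surfaces*, Math. Intelligencer 40 (2018), 26–31.

[BBI] D. Burago, Yu. Burago, S. Ivanov, *A Course in Metric Geometry*, AMS, 2001.

[BLP] M. Boileau, B. Leeb, J. Porti, *Geometrization of 3-dimensional orbifolds*, Ann. of Math. 162 (2005), 195–290.

[CFG] J. Cheeger, K. Fukaya, M. Gromov, *Nilpotent structures and invariant metrics on collapsed manifolds*, J. Amer. Math. Soc. 5 (1992), 327–372.

[CHK] D. Cooper, C. Hodgson, S. Kerckhoff, *Three-dimensional Orbifolds and Cone-Manifolds*, MSJ Memoirs 5, 2000.

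[CP] D. Cooper, J. Porti, *Non compact Euclidean cone 3-manifolds with cone angles less than 2π*, Geom. Topol. Monogr. 14 (2008), 173–192.

[ES] J.-H. Eschenburg, V. Schroeder, *Riemannian manifolds with flat ends*, Math. Z. 196 (1987), 573–589.

[GW] R. Greene, H. Wu, *$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions*, Ann. Sci. École Norm. Sup. 12 (1979), 47–84.

[Ha] P. Hartman, *Geodesic parallel coordinates in the large*, Amer. J. Math. 86 (1964), 705–727.

[Hu] Q. Hu, *Scalar curvature growth on nonnegatively curved three-manifolds*, arXiv:2609.26717.

[P] G. Perelman, *Elements of Morse theory on Aleksandrov spaces*, St. Petersburg Math. J. 5 (1994), 205–213.

[X] G. Xu, *Integral of scalar curvature: sharp asymptotic bounds and rigidity*, arXiv:2609.26357.
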